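\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,cite}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}.}

\begin{document}

\title[Cubic factors and factors of large girth in tough graphs]
{Connected cubic factors and regular factors of large girth in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph whose toughness and order exceed a suitable constant. We show that $G$ has a $3$-connected cubic factor if its order is even. More generally, for $k\ge3$ and any $g$, it has a $k$-connected $k$-factor of girth at least $g$, subject to parity. We also obtain a $k$-connected $f$-factor for every bounded prescription $f\ge k$ of even sum. The earlier theorems of Ellingham and Zha, of Ellingham, Nam and Voss, and of Hasanvand leave two possible degrees at each vertex. Our proofs rest on a Tutte-type condition whose weight is carried by a sparse set of vertices.
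\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

We study connected factors with exactly prescribed degrees in tough graphs. Background on factors, on connected factors and on toughness is given in \cite{AK11}, \cite{KV05} and \cite{BBS06}, respectively.

Graphs are finite and simple unless stated otherwise. A \emph{factor} is a spanning subgraph, and an \emph{$f$-factor} is one in which each vertex $v$ has degree $f(v)$. Write $f(S)=\sum_{v\in S}f(v)$. Let $c(G)$ and $o(G)$ be the numbers of components and of odd components of $G$. The graph $G$ is \emph{$t$-tough} if
\[
c(G-S)\le\max\{1,\,|S|/t\}\qquad\text{for all $S\subseteq V(G)$}.
\]
By Tutte's theorem \cite{Tut47}, a $1$-tough graph of even order has a perfect matching. Enomoto, Jackson, Katerinis and Saito \cite{EJKS85} extended this to regular factors.

\begin{thm}[Enomoto et al.]\label{thm:EJKS}
Every $k$-tough graph of order $n>k$ with $kn$ even has a $k$-factor.
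\end{thm}

Katerinis \cite{Kat90} allowed the degree to depend on the vertex. We use his result in the form given in \cite{Has22}.

\begin{thm}[Katerinis]\label{thm:Kat}
Let $b\ge2$, and let $G$ be a $b^2$-tough graph of order at least $b^2$. Then $G$ has an $f$-factor for every $f\colon V(G)\to\{1,\dots,b\}$ of even sum.
\end{thm}

These factors may be disconnected. Chv\'atal \cite{Chv73} conjectured that large toughness forces a connected $2$-factor; see \cite{Sha26} for recent progress. Ellingham and Zha \cite{EZ00} and Ellingham, Nam and Voss \cite{ENV02} obtained connectedness by permitting a second degree; see also \cite{Has22}.

\begin{thm}[Ellingham et al.]\label{thm:EZ}
For $k\ge2$, every $\max\{k,4\}$-tough graph of order more than $k$ has a connected factor with degrees in $\{k,k+1\}$.
\end{thm}

The closest results that we know are due to Hasanvand \cite{Has22}.

\begin{thm}[Hasanvand]\label{thm:Has}
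Let $G$ be a graph of order $n$.
\begin{itemize}
\item[(i)] Let $2m\le f\le b$ and $b\ge4m^2$. If $G$ is $b^2$-tough and $n\ge b^2$, then $G$ has a factor with $m$ edge-disjoint spanning trees in which each vertex $v$ has degree $f(v)$ or $f(v)+1$.
\item[(ii)] Let $2\le a<b<6a/5$. If $G$ is $64b(b-a)^2$-tough, $n>b$ and $abn$ is even, then $G$ has a connected factor with degrees in $\{a,b\}$.
\item[(iii)] If $G$ is $16$-tough and has a $2$-factor of girth at least five, then $G$ has a $2$-connected factor with degrees in $\{2,3\}$.
\end{itemize}
\end{thm}

None of these statements fixes the degrees, and in the last one the girth is a hypothesis. They leave the following problem open.

\begin{prob}\label{prob:main}
Does every sufficiently tough graph of large even order have a connected cubic factor? More generally, does large toughness force a connected $f$-factor for every bounded $f\ge3$ of even sum? Does it force connected regular factors of large girth?
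\end{prob}

Our approach has a parallel in a theorem of Lu and Wang \cite{LW17}. Color each end of each edge red or green, and define the \emph{colored degree} of a vertex to be the number of its red ends minus the number of its green ends.

\begin{thm}[Lu and Wang]\label{thm:LW}
Let $G$ be connected and let $f\colon V(G)\to\Z^+$. Then $o(G-S)\le f(S)$ holds for all $S\subseteq V(G)$ if and only if, under every coloring of the ends, $G$ has a factor in which the colored degree of each vertex $v$ is $f(v)$ or an odd integer less than $f(v)$.
\end{thm}

Thus one weighted Tutte-type condition solves a whole family of factor problems, and it can be secured before one knows which member of the family will arise. Lu and Kano \cite{LK20} characterized $1$-tough graphs in the same spirit. A Tutte-type condition plays a similar role here. We construct a single factor $R$ that is responsible for connectivity and girth, in such a way that the remaining edges satisfy a Tutte-type condition with weight only on the vertices that $R$ leaves unsaturated. Then $R$ can be completed for every prescription. The difficulty is that the weight vanishes on most vertices. Saturated vertices already occur in the cubic case, at the branch vertices of a spanning tree, and Theorem~\ref{thm:Kat} does not permit the value zero.

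We answer all parts of Problem~\ref{prob:main} in the affirmative, with the largest possible connectivity. For $k\ge3$, large toughness forces a $k$-connected $k$-factor of girth at least any given number; see Theorem~\ref{thm:girth}. It also forces a $k$-connected $f$-factor for every bounded $f\ge k$; see Theorem~\ref{thm:f}. As an application, the girth hypothesis in Theorem~\ref{thm:Has}~(iii) can be dropped at the cost of a larger constant. Our constants are much larger than those above, and the method does not reach connected $2$-factors.

\section{Preliminary}\label{sec:preliminary}

Let $G$ be a graph with vertex set $V$, and write $[q]=\{1,\dots,q\}$. Let $N(I)$ be the set of vertices having a neighbor in $I$. If $t$ is a positive integer and $G$ is $t$-tough of order more than $t$, then
\begin{equation}\label{eq:expand}
|N(I)|\ge t\,|I|\qquad\text{for every independent set $I$}.
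\end{equation}
Indeed, for nonempty $I$ one takes $S=N(I)$, unless $I$ is a single vertex adjacent to all the others.

\subsection{Matchings and balanced colorings}

Let $H$ be a graph. A map between two sets of vertices is an \emph{$H$-map} if it sends every vertex to one of its neighbors in $H$. The \emph{load} of a map is the largest size of a fiber.

\begin{lem}\label{lem:Hall}
Let $A$ and $B$ be sets of vertices of $H$, and let $\lambda$ be a positive integer.
\begin{itemize}
\item[(i)] If each vertex of $A$ has at least $\alpha>0$ neighbors in $B$, and each vertex of $B$ has at most $\lambda\alpha$ neighbors in $A$, then there is an $H$-map $A\to B$ of load at most $\lambda$.
\item[(ii)] Let $A\cap B=\emptyset$. If one matching between $A$ and $B$ covers $A'\subseteq A$ and another covers $B'\subseteq B$, then some matching between $A$ and $B$ covers $A'\cup B'$.
\end{itemize}
\end{lem}

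Part (i) is Hall's theorem, applied with $\lambda$ copies of each vertex of $B$. Part (ii) is the theorem of Mendelsohn and Dulmage \cite{MD58}.

A coloring of $V$ with $r$ colors is \emph{balanced} on a set $Y$ if each color occurs in $Y$ between $(1-1/r)|Y|/r$ and $(1+1/r)|Y|/r$ times.

\begin{lem}\label{lem:color}
Let $r\ge2$ and $\gamma=1/(9r^3)$. Let $\cY$ be a family of nonempty subsets of $V$ such that $\sum_{Y\in\cY,\,Y\ni v}e^{-\gamma|Y|}\le\gamma/2$ for every vertex $v$. Then some $r$-coloring of $V$ is balanced on all members of $\cY$.
\end{lem}

\begin{proof}
Color the vertices independently and uniformly, and put $x_Y=e^{-\gamma|Y|}\le\gamma/2$. By Chernoff's bound, the coloring is unbalanced on $Y$ with probability at most $2r\,x_Y^3\le x_Y^2$. Moreover,
\[
\prod_{Y'\cap Y\ne\emptyset}(1-x_{Y'})\ge\exp\Bigl(-2\sum_{v\in Y}\sum_{Y'\ni v}x_{Y'}\Bigr)\ge x_Y.
\]
Hence the general form of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS16} applies.
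\end{proof}

\subsection{Witnessing the expansion of independent sets}

We need a sparse set that retains a fixed share of the expansion \eqref{eq:expand}. Christoph, Hunter and Sudakov \cite{CHS26} studied the survival of expansion under vertex sampling in nearly regular graphs. Here the degrees are arbitrary and $t$ is a constant. We show that \eqref{eq:expand} is nevertheless witnessed by a family to which Lemma~\ref{lem:color} applies.

In this subsection $\theta\ge200$ is an integer, and $G$ satisfies \eqref{eq:expand} with $t=4\theta+1$.

\begin{lem}\label{lem:select}
Let $\cA$ be a family of independent sets of size $m$, with each vertex in at most $a$ of them. Then one can choose a set $Y(A)\subseteq N(A)$ of size $\theta m$ for each $A\in\cA$, so that each vertex lies in $Y(A)$ for at most $4\theta a$ members $A$.
\end{lem}

\begin{proof}
We may take $a$ to be an integer. Form a network with an arc of capacity $\theta m$ from the source to each $A\in\cA$, an arc of capacity $1$ from $A$ to each $v\in N(A)$, and an arc of capacity $4\theta a$ from each $v\in V$ to the sink. By the max-flow min-cut theorem, it suffices to prove that
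\[
\sum_{A\in\cA}\min\{\theta m,\,|N(A)\setminus B|\}+4\theta a|B|\ge\theta m|\cA|
\qquad\text{for all $B\subseteq V$}.
\]
Call $A$ \emph{trapped} if $|N(A)\setminus B|<\theta m$. It is enough to show that at most $4a|B|/m$ members are trapped.

Let $J$ be a largest independent set, possibly empty, with $|N(J)\setminus B|\le2\theta|J|$. By \eqref{eq:expand} we have $(2\theta+1)|J|\le|B|$, and so $|J\cup N(J)|\le2|B|$. Let $A$ be trapped and $A'=A\setminus(J\cup N(J))$. If $|A'|\ge m/2$, then the independent set $J\cup A'$ has at most $2\theta|J|+\theta m\le2\theta|J\cup A'|$ neighbors outside $B$, contrary to the choice of $J$. Thus every trapped member has more than $m/2$ vertices in $J\cup N(J)$. Counting incidences gives the required bound.
\end{proof}

\begin{lem}\label{lem:witness}
There is a family $\cY$ of subsets of $V$, whose sizes are positive multiples of $\theta$, with the following properties.
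\begin{itemize}
\item[(i)] For every $m\ge1$, each vertex lies in at most $\theta^{12m}$ members of size $\theta m$.
\item[(ii)] For every independent set $I$, the set $N(I)$ contains pairwise disjoint members of $\cY$ of total size at least $\theta|I|/4$.
\end{itemize}
\end{lem}

\begin{proof}
By induction on the size, we define independent sets $A$ called \emph{atoms}, together with sets $Y(A)$. Every singleton is an atom. An independent set of size $m\ge2$ is an atom if it has a partition into atoms $A_0,A_1,\dots,A_p$, each of size at most $m/2$, such that
\begin{itemize}
\item[(a)] $Y(A_j)\cap Y(A_0)\ne\emptyset$ for all $j$;
\item[(b)] for each $i$, the number $n_i$ of indices $j\ge1$ with $|A_j|=i$ is zero or at least $|A_0|/i^3$.
\end{itemize}
Once the atoms of size $m$ are known, we choose their sets $Y(A)$ by Lemma~\ref{lem:select}, with the least possible $a$. Let $\cY$ consist of all the sets $Y(A)$.

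\step{Proof of (i)}
Put $a_m=\theta^{12(m-\sqrt m)}$. Since $4\theta a_m\le\theta^{12m}$, it suffices to show that each vertex $v$ lies in at most $a_m$ atoms of size $m$. This is clear for $m=1$. Let $m\ge2$, and fix the numbers $n_i$. They determine $p$ and $m_0=|A_0|$.

Put $y_i=22\theta^2i^3a_i$, and suppose that $n_i\ne0$. Given $A_0$, the number of atoms $A$ of size $i$ with $Y(A)\cap Y(A_0)\ne\emptyset$ is at most
\[
\theta m_0\cdot4\theta a_i\le4\theta^2i^3n_ia_i,
\]
by induction and (b). For $n\in\{n_i-1,n_i\}$, the estimate $\binom{x}{n}\le(ex/n)^n$ shows that $n$ of these atoms can be chosen in at most $y_i^n$ ways.

Hence at most $a_{m_0}\prod_iy_i^{n_i}$ partitions have $v\in A_0$. The same bound holds for the partitions in which $v$ lies in another part of a given size $i$. Indeed, there are at most $a_i$ choices for that part, then at most $4\theta^2i\,a_{m_0}$ choices for $A_0$, and $4\theta^2i\,a_i\le y_i$. As there are at most $p+1\le2^p$ cases, the total is at most $a_{m_0}\prod_i(2y_i)^{n_i}$.

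Let $\Sigma=\sum_{j=0}^p\sqrt{|A_j|}$. Since $|A_j|\le m/2$, we have $\Sigma\ge\sqrt{2m}\ge\frac43\sqrt m$. Therefore
\[
\prod_{j=0}^pa_{|A_j|}=\theta^{12(m-\Sigma)}\le a_m\theta^{-3\Sigma}.
\]
So the total is at most $a_m\prod_iz_i^{n_i}$, where $z_i=44\theta^2i^3\theta^{-3\sqrt i}$. From $i^5\le e^{10(\sqrt i-1)}\le\theta^{3(\sqrt i-1)}$ we get $z_i\le44/(\theta i^2)$, and thus $\sum_iz_i\le1/2$. Summing over all nonzero sequences $(n_i)$, we find at most $a_m\sum_{p\ge1}2^{-p}=a_m$ atoms.

\step{Proof of (ii)}
Partition $I$ into as few atoms as possible. For a part $A$, consider the other parts $A'$ with $|A'|\le|A|$ and $Y(A')\cap Y(A)\ne\emptyset$. We claim that their total size is less than $3|A|$. Suppose not. For each $i$, discard those of size $i$ if there are fewer than $|A|/i^3$ of them. The discarded parts have total size at most $|A|\sum_ii^{-2}<2|A|$. The remaining ones have total size more than $|A|$, so together with $A$ they form an atom. This contradicts the choice of the partition.

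Now repeatedly select a largest remaining part $A$, and remove it together with all remaining parts $A'$ for which $Y(A')$ meets $Y(A)$. By the claim, the selected parts have total size at least $|I|/4$. Their sets $Y(A)$ are as required.
\end{proof}

\subsection{Frames}

Lemma~\ref{lem:witness} will control the small components in our Tutte-type condition. For the large ones we make the following definition. A set $X\subseteq V$ is a \emph{$(\sigma,\tau)$-frame} if
\[
m\le1+\frac{|X\setminus(A_1\cup\dots\cup A_m)|}{\sigma}
\]
whenever $A_1,\dots,A_m$ are disjoint vertex sets of size at least $\tau$, no two of which are joined by an edge with an end in $X$. Here $\sigma$ and $\tau$ are positive integers. If $G$ is $\sigma$-tough, then $V$ is a $(\sigma,\tau)$-frame for every $\tau$.

The proof of the next lemma is Haxell's alternating argument \cite{Hax95}, carried out in a graphic matroid. General results of this kind are due to Aharoni and Berger \cite{AB06}.

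\begin{lem}\label{lem:link}
Let $U\subseteq V$ contain a $(\sigma,\tau)$-frame, and let $\Gamma$ be a graph on $V$ of maximum degree at most $\Delta$. For $i\in[q]$, let $F_i$ be a graph and $\phi_i\colon U\to V(F_i)$ a map of load at most $\lambda$, under which every component of $F_i$ has at least $\sigma+\tau$ preimages. If $\sigma>8q(\lambda+\Delta)$, then $G[U]$ has a matching $M=M_1\sqcup\dots\sqcup M_q$ such that
\begin{itemize}
\item[(i)] no edge of $\Gamma$ joins ends of two different edges of $M$;
\item[(ii)] $\phi_i$ is injective on the set of ends of $M_i$;
\item[(iii)] the pairs $\phi_i(u)\phi_i(v)$ with $uv\in M_i$ form a spanning tree on the set of components of $F_i$.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{link} is a pair $(i,uv)$, where $i\in[q]$ and $uv$ is an edge of $G[U]$. We view it as an edge between the components of $F_i$ containing $\phi_i(u)$ and $\phi_i(v)$. This defines $q$ disjoint auxiliary multigraphs. For a set $L$ of links forming a forest, let $\delta(L)=\sum_i(m_i-1)$, where $m_i$ is the number of components of $L$ in the $i$th multigraph, isolated vertices included.

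Two links \emph{conflict} if an end of one is equal or $\Gamma$-adjacent to an end of the other, or if they have the same index $i$ and an end of one has the same image under $\phi_i$ as an end of the other. We seek a forest $L$ with $\delta(L)=0$ that is \emph{conflict-free}, in the sense that no two distinct members conflict.

\step{Claim}
If $L$ is a forest with $\delta=\delta(L)\ge1$ and $D$ is a set of at most $2\delta$ links, then some link joins two components of $L$ and conflicts with no member of $D$.

Choose $i$ with $m_i\ge1+\delta/q$. Through $\phi_i$, the components of $L$ divide $U$ into $m_i$ parts of size at least $\sigma+\tau$. There is a set $S$ of at most $4\delta(\lambda+\Delta)$ vertices that contains an end of every link conflicting with a member of $D$. If the claim fails, then no edge of $G[U]-S$ joins two parts. At most $|S|/\sigma$ parts have fewer than $\tau$ vertices outside $S$. If there are other parts, merge these remnants into one of them; the frame then shows that there are at most $1+|S|/\sigma$ other parts. Hence $m_i\le1+2|S|/\sigma<1+\delta/q$, a contradiction. This proves the claim.

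\medskip
Suppose that the largest conflict-free forests have $\delta\ge1$. Given such a forest $L$ and links $x_1,\dots,x_n$, let $B_j$ be the set of members of $L$ conflicting with $x_j$, and let $L_j=L\setminus(B_1\cup\dots\cup B_{j-1})$. Call the sequence a \emph{chain} for $L$ if $B_1,\dots,B_{n-1}$ are nonempty, and each $x_j$ joins two components of $L_j$ and conflicts with no member of $\{x_l\}\cup B_l$ for $l<j$. The sets $B_j$ are then disjoint. By the claim, a chain can be started, and it can be prolonged whenever $B_n\ne\emptyset$. So every chain extends to one with $B_n=\emptyset$.

Choose $L$ and a chain with $B_n=\emptyset$ so that $(|B_1|,\dots,|B_n|)$ is lexicographically least. By the maximality of $|L|$, the set $L+x_n$ contains a cycle. This cycle does not lie in $L_n+x_n$, so it contains some $y\in B_j$ with $j<n$. Take $j$ least. Then $L'=L+x_n-y$ is a largest conflict-free forest. For $l\le j$ the cycle lies in $L_l+x_n$, so $L_l+x_n-y$ has the same components as $L_l$. Hence $x_1,\dots,x_j$ is a chain for $L'$, with sets $B_1,\dots,B_{j-1},B_j-y$. Extending it gives a lexicographically smaller sequence, a contradiction.
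\end{proof}

A set is \emph{$\varepsilon$-sparse} in a $d$-regular graph if every vertex has at most $\varepsilon d$ neighbors in it. We now pass from one frame to two sparse ones. The use of matchings between consecutive classes of a random partition is familiar from work on linear arboricity; compare \cite{Alo88}.

\begin{lem}\label{lem:frame}
Let $a\ge2$ be an integer, let $d$ be sufficiently large in terms of $a$, and let $1\le\sigma\le d$. Suppose that $G$ has a $d$-factor $H$, a $d^{21}$-factor $H'$ and a $(d^4,d^5)$-frame $X$. Then $G$ has $(\sigma,5000a\sigma)$-frames $X_1$ and $X_2$ whose union is $1/a$-sparse in $H$. If $X$ is $1/2$-sparse in $H'$, then they can be chosen disjoint.
\end{lem}

\begin{proof}
Put $D=d^{21}$, $q=144\sigma$, $\ell=2d^5$ and $\lambda=5000a\sigma$. Let $Z=V\setminus X$ if $X$ is $1/2$-sparse in $H'$, and let $Z=V$ otherwise. As $d$ is large, Lemma~\ref{lem:color} gives a $4a$-coloring balanced on all sets $N_H(v)$ and $N_{H'}(v)\cap Z$. Let $C$ be the intersection of one color class with $Z$. Every vertex has at most $d/(2a)$ neighbors in $C$ in the graph $H$, and between $D/(16a)$ and $D/(2a)$ in the graph $H'$.

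Apply Lemma~\ref{lem:color} again, with $q\ell\le288d^6$ colors, to the sets $N_{H'}(v)\cap C$. This is possible because $\gamma\ge d^{-19}$, the sets have size at least $d^{20}$, and each vertex lies in at most $d^{21}$ of them. We obtain a partition of $C$ into sets $C_{i,j}$, where $i\in[q]$ and $j\in\Z_\ell$. In $H'$, every vertex has between $D/(32aq\ell)$ and $D/(aq\ell)$ neighbors in each of them. Let $C_i=\bigcup_jC_{i,j}$.

By Lemma~\ref{lem:Hall}, there are $H'$-maps $C_{i,j}\to C_{i,j+1}$ of load at most $32$. Their edges form a graph $F_i$ on $C_i$ of maximum degree at most $33$, each component of which has at least $\ell$ vertices. The same lemma gives an $H'$-map $\phi_i\colon V\to C_i$ of load at most $32aq$, and an injective $H'$-map $\chi\colon C\to V\setminus C$. Redefine $\phi_i(\chi(v))=v$ for $v\in C_i$. Now $\phi_i$ has load at most $32aq+1\le\lambda$, and it maps $V\setminus C$ onto $C_i$.

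Let $U=X\cup(V\setminus C)$, and let $\Gamma$ join distinct vertices having a common neighbor in $H$. Since $\ell\ge d^4+d^5$ and $d^4>8q(\lambda+d^2)$, Lemma~\ref{lem:link} yields matchings $M_i$. Let $T_i$ be obtained from $F_i$ by adding the edges $\phi_i(u)u$, $uv$ and $v\phi_i(v)$ for all $uv\in M_i$. Then $T_i$ is connected and has maximum degree at most $36$. Each vertex lies in at most two of the graphs $T_i$, and in at most one if $Z=V\setminus X$.

Let $X_1$ be the union of the sets $V(T_i)$ with $i\le72\sigma$, and let $X_2$ be the union of the others. By Lemma~\ref{lem:link}~(i), every vertex has at most $d/(2a)+2\le d/a$ neighbors in $X_1\cup X_2$ in the graph $H$.

We check that $X_1$ is a frame; the proof for $X_2$ is the same. Let $A_1,\dots,A_m$ be disjoint sets of size at least $\lambda$, no two of which are joined by an edge with an end in $X_1$. Let $S=X_1\setminus\bigcup_jA_j$. Fix $i\le72\sigma$ and put $s_i=|S\cap V(T_i)|$. At most $c(T_i-S)\le1+35s_i$ of the sets $A_j$ meet $T_i$. The map $\phi_i$ sends each of the others into $S\cap V(T_i)$, so there are at most $s_i$ of those. Thus $m-1\le36s_i$. Summing over $i$ gives $72\sigma(m-1)\le72|S|$, as required.
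\end{proof}

\begin{lem}\label{lem:twoframes}
Let $a\ge2$ and $\sigma\ge1$ be integers, let $d$ be a sufficiently large even integer, and let $t=d^{441}$. Then every $t$-tough graph of order more than $t$ has a $d$-factor $H$ and two disjoint $(\sigma,5000a\sigma)$-frames whose union is $1/a$-sparse in $H$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:EJKS} gives regular factors $H$, $H'$ and $H''$ of degrees $d$, $d^{21}$ and $d^{441}$. Apply Lemma~\ref{lem:frame} to $H'$, $H''$ and the frame $V$, with $(2,d^{21},d^4)$ in place of $(a,d,\sigma)$. For $d\ge10^4$ we obtain a $(d^4,d^5)$-frame that is $1/2$-sparse in $H'$. Now apply Lemma~\ref{lem:frame} to $H$, $H'$ and this frame.
\end{proof}

\subsection{Certifying connectivity and girth}

Let $k\ge3$, and let $R$ be a graph of maximum degree at most $k$ containing vertex-disjoint trees $T_1,\dots,T_k$, each with at least two vertices. For $v\in V(T_i)$, put
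\[
\rho(v)=\deg_{T_i}(v)+|\{j\ne i\colon v\text{ has a neighbor in }T_j\}|.
\]
Call $v$ \emph{full} if $\rho(v)=k$. A vertex in none of the trees is \emph{outer}.

\begin{lem}\label{lem:trees}
Suppose that
\begin{itemize}
\item[(i)] $\rho(v)\ge k-1$ for every vertex $v$ of the trees;
\item[(ii)] every leaf of the trees is full, and every edge of the trees has a full end;
\item[(iii)] every outer vertex has neighbors in at least $k-1$ of the trees.
\end{itemize}
Then every graph on $V(R)$ that contains $R$ and has minimum degree at least $k$ is $k$-connected.
\end{lem}

\begin{proof}
Let $|S|\le k-1$, and let $S$ meet exactly $m$ trees. A leaf of one tree has neighbors in all the others, so the trees missed by $S$ lie in one component of $R-S$. Let $Q$ be the set of vertices of $R-S$ outside this component. It suffices to show that $|Q|\le1$. No vertex of $Q$ has a neighbor in a tree missed by $S$. In particular $Q$ contains no leaf, and it contains an outer vertex only if $m=k-1$.

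Suppose that $Q$ meets $T_i$, and let $K$ be a component of $T_i-S$ inside $Q$. Every $v\in V(K)$ satisfies $\deg_{T_i}(v)\ge\max\{2,\rho(v)-m+1\}$. The subtree $K$ has exactly $2+\sum_{v\in V(K)}(\deg_{T_i}(v)-2)$ neighbors in the rest of $T_i$, all in $S$. Hence
\[
\max\{2,\,\rho(v)-m+1\}\le\deg_{T_i}(v)\le|S\cap V(T_i)|\le k-m
\qquad\text{for all $v\in V(K)$}.
\]
So $K$ has no full vertex, and by (ii) it is a single vertex $v$. By (i), its neighborhood in $T_i$ is the whole set $S\cap V(T_i)$, which has size $k-m\ge2$. It follows that $Q$ has no outer vertex. Every other tree contains at most one vertex of $S$, and so it misses $Q$. Finally, two vertices of $T_i$ cannot have two common neighbors in $T_i$. Thus $Q=\{v\}$.

Otherwise all vertices of $Q$ are outer, and each has at least $k-1$ neighbors in the trees, all in $S$. By (i), a vertex of a tree has at most one outer neighbor. Hence $|Q|\le1$ again.
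\end{proof}

Most of our factor will be modeled on the following graph.

\begin{lem}\label{lem:template}
For $k\ge3$ and $g\ge3$, there is a graph $\Theta$ of girth at least $g$, with a vertex partition $\Theta_1,\dots,\Theta_k$, such that
\begin{itemize}
\item[(i)] each class $\Theta_i$ induces a disjoint union of cycles;
\item[(ii)] each vertex has degree $k-1$ or $k$, and has at most one neighbor in each class other than its own;
\item[(iii)] the set $Z$ of vertices of degree $k-1$ meets every class, and its members are pairwise at distance at least $g$.
\end{itemize}
\end{lem}

\begin{proof}
On $\Z_k\times\Z_4$, join $(i,j)$ to $(i,j\pm1)$, to $(i',j)$ whenever $i'-i\notin\{0,\pm1\}$, and, for even $j$, to $(i+1,j+1)$. This graph is $k$-regular, and it satisfies (i) and (ii) with the classes given by the first coordinate. Every finite graph has finite covering graphs of arbitrarily large girth, since free groups are residually finite. Take $k$ disjoint copies of a cover of girth more than $g$, with the inherited classes. From the $i$th copy, delete one edge between $\Theta_i$ and another class.
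\end{proof}

\section{Main result}\label{sec:main}

We first construct the factor $R$ described in the introduction. Theorems~\ref{thm:girth} and~\ref{thm:f} are then obtained by completing it.

\begin{thm}\label{thm:main}
For all integers $k\ge3$, $g\ge3$ and $s\ge1$, there is an integer $t$ with the following property. Every $t$-tough graph $G$ of order more than $t$ has a factor $R$ with degrees in $\{k-1,k\}$ such that, for the set $W$ of vertices of degree $k-1$ in $R$,
\begin{itemize}
\item[(i)] every factor of $G$ that contains $R$ and has minimum degree at least $k$ is $k$-connected;
\item[(ii)] $R$ has girth at least $g$, and the vertices of $W$ are pairwise at distance at least $g$ in $R$;
\item[(iii)] $|W|\ge s$, and the graph $G'=G-E(R)$ satisfies the Tutte-type condition
\begin{equation}\label{eq:Tutte}
c(G'-S)\le1+\frac{|S\cap W|}{s}\qquad\text{for all $S\subseteq V(G)$}.
\end{equation}
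\end{itemize}
\end{thm}

\begin{proof}
Take $\Theta$ and $Z$ from Lemma~\ref{lem:template}. Orient the cycles inside each class, and let $x^+$ be the successor of a vertex $x$. Put
\begin{gather*}
\nu=|V(\Theta)|,\qquad m=20\nu,\qquad w=4m+2,\qquad h=w^2,\qquad a=3\nu wh,\\
\sigma=17k+2s,\qquad\tau=5000a\sigma,\qquad n=a(\sigma+\tau)+g.
\end{gather*}
Let $d$ be an even integer that is sufficiently large in terms of these numbers, and let $t=d^{441}$. Lemma~\ref{lem:twoframes} gives a $d$-factor $H$ and disjoint $(\sigma,\tau)$-frames $X_1$ and $X_2$ such that $X=X_1\cup X_2$ is $1/a$-sparse in $H$. Let $\cY$ be the family of Lemma~\ref{lem:witness} with $\theta=d$.

\step{The partition}
We use $h+j$ colors for each triple $(x,j,\beta)\in V(\Theta)\times[w]\times\Z_n$. Of these, $h$ are called \emph{mandatory} and $j$ are called \emph{optional}. We also use $5\nu hn$ \emph{spare} colors. The total number $r$ of colors satisfies $a\le r\le an$.

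The sets $N_H(v)\setminus X$ have size at least $d/2$. For fixed $\gamma>0$, the quantity $de^{-\gamma d/2}+\sum_{l\ge1}d^{12l}e^{-\gamma dl}$ tends to zero as $d$ grows. So Lemma~\ref{lem:color} gives an $r$-coloring of $V$ balanced on these sets and on all members of $\cY$. A \emph{cell} is a color class with $X$ removed. Writing $\mu=d/r$, we have
\begin{equation}\label{eq:cell}
(1-2/a)\mu\le|N_H(v)\cap C|\le(1+1/a)\mu
\qquad\text{for every vertex $v$ and every cell $C$}.
\end{equation}

Let $V(x,j,\beta)$ be the union of the cells belonging to the triple $(x,j,\beta)$. We say that its vertices \emph{lie over} $x$, and have \emph{height} $j$ and \emph{level} $\beta$. For $i\in[k]$, let $V_i$ be the set of vertices lying over $\Theta_i$. Let $V_0$ be the union of $X$ and the spare cells, and let $U=V_0\setminus X_2$. The sets $V_0,V_1,\dots,V_k$ partition $V$.

\step{A partial cover of $\Theta$}
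For $p\le2h$ we have $p(1+1/a)\le(p+1)(1-2/a)$. By \eqref{eq:cell} and Lemma~\ref{lem:Hall}~(i), any union of $p\le2h$ cells can therefore be matched in $H$ into any union of more than $p$ other cells. Using Lemma~\ref{lem:Hall}~(ii), we choose the following matchings in $H$.
\begin{itemize}
\item For all $x$, $\beta$ and $j<w$, a matching between $V(x,j,\beta)$ and $V(x^+,j+1,\beta)$ that covers the former set and the mandatory cells of the latter. In each of its edges, the higher end is the \emph{parent} of the lower end, and the lower end is the \emph{child} of the higher end.
\item For all $j$, $\beta$ and every edge $xy$ between two classes of $\Theta$, a matching between $V(x,j,\beta)$ and $V(y,j,\beta)$ that covers the mandatory cells of both sets.
\end{itemize}
Let $R_0$ be the union of these matchings. A \emph{socket} is a vertex that lies over $Z$ and has both a parent and a child in $R_0$. Paths and cycles of $R_0$ project to non-backtracking walks of $\Theta$. Hence
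\begin{equation}\label{eq:R0}
\text{every cycle of $R_0$, and every path of $R_0$ between two sockets, has length $\ge g$.}
\end{equation}

The heights of sockets lie in $\{2,\dots,w-1\}$. Divide this range into four intervals of length $m$, and say that a socket has \emph{type} $1$, $2$, $3$ or $4$ accordingly, from bottom to top. Let $P(i,l,\beta)$ be the set of sockets in $V_i$ of type $l$ and level $\beta$, and let $P(i,l)=\bigcup_\beta P(i,l,\beta)$. Since $Z$ meets $\Theta_i$, each set $P(i,l,\beta)$ contains at least $mh=20\nu h$ mandatory cells.

Call a vertex outside $V_0$ \emph{irregular} if its color is optional or its height is $1$ or $w$. Any other vertex over $x$ has one edge of $R_0$ for each edge of $\Theta$ at $x$. The irregular vertices of one level occupy at most $\nu w^2+4\nu h=5\nu h$ cells. Also, since $d/a\le n\mu$, every vertex has at most $7\nu hn\mu$ neighbors in $V_0$ in the graph $H$. By \eqref{eq:cell} and Lemma~\ref{lem:Hall}, for each $i\in[k]$ there are injective $H$-maps $\psi_{i,1},\dots,\psi_{i,4}$ such that
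\begin{itemize}
\item for $l\in\{1,3\}$, the map $\psi_{i,l}$ sends the irregular vertices of each level $\beta$ into $P(i,l,\beta+1)$;
\item for $l\in\{2,4\}$, the map $\psi_{i,l}$ sends $V_0$ into $P(i,l)$.
\end{itemize}
Apart from one matching inside $U$, every edge added below goes from some vertex to a socket. We call these edges \emph{arcs} and direct them towards that socket. Each socket will be entered by at most one arc.

\step{The trees}
Fix $i\in[k]$. To each vertex $v\in V_i$ of height $w$, assign the parent $\psi_{i,1}(v)$ and add the corresponding arc. Now every vertex of $V_i$ has exactly one parent. So each component of the graph of parent edges has exactly one cycle.

Such a cycle passes through all $n$ levels. It enters a level at a socket of type $1$ and then climbs to height $w$. During the climb, its projection runs around a cycle of $\Theta$ that meets $Z$ and has length at most $\nu\le m$. Hence the climb passes through a socket of type $2$. Delete one arc from each cycle. We obtain a forest $F_i$ on $V_i$, each component of which contains at least $n$ vertices of $P(i,2)$.

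By \eqref{eq:cell}, every vertex has at least $n\mu\ge d/a$ neighbors in $U$ in the graph $H$. So there is an $H$-map $\chi\colon P(i,2)\to U$ of load at most $a$. Since $n\ge a(\sigma+\tau)$, Hall's theorem gives pairwise disjoint sets
\[
U_K\subseteq\chi\bigl(P(i,2)\cap V(K)\bigr),\qquad|U_K|=\sigma+\tau,
\]
one for each component $K$ of $F_i$. For $u\in U_K$, let $\phi_i(u)$ be a vertex of $K$ that $\chi$ sends to $u$. For all other $u\in U$, let $\phi_i(u)=\psi_{i,2}(u)$. Then $\phi_i$ is an $H$-map of load at most $2$.

Apply Lemma~\ref{lem:link} with the frame $X_1\subseteq U$ and with $q=k$, $\lambda=2$ and $\Delta=0$. We obtain a matching $M=M_1\sqcup\dots\sqcup M_k$ in $G[U]$. For every $uv\in M_i$, add to $F_i$ the edge $uv$ and the arcs from $u$ to $\phi_i(u)$ and from $v$ to $\phi_i(v)$. This produces vertex-disjoint trees $T_1,\dots,T_k$. Their outer vertices are the vertices of $V_0$ not covered by $M$.

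\step{The reserved vertices}
We claim that one end of each edge of $M$ can be removed from $V_0$ so that the remaining set $W_0$ satisfies
\begin{equation}\label{eq:W0}
|N(I)\cap W_0|\ge\bigl(\tau+k+2s(k+1)\bigr)|I|
\qquad\text{for every independent set $I$ of $G$}.
\end{equation}
The set $V_0$ contains a whole color class, so $|Y\cap V_0|\ge|Y|/(2r)$ for all $Y\in\cY$. Call the ends of each edge of $M$ its first and second ends. Let $\pi$ send each second end to its partner and fix all other vertices. Split $Y\cap V_0$ into its second ends and the rest, and let $Y^*$ be the larger part. Then $\pi$ is injective on $Y^*$, and $|Y^*|\ge|Y|/(4r)$. Each vertex lies in $\pi(Y^*)$ for at most $2d^{12l}$ members $Y$ of size $dl$. As $d$ is large, Lemma~\ref{lem:color} gives a red-green coloring balanced on all the sets $\pi(Y^*)$.

From each edge of $M$, keep the first end if that end is red, and keep the second end otherwise. At least a quarter of each $Y^*$ then lies in $W_0$. By Lemma~\ref{lem:witness}~(ii), we get $|N(I)\cap W_0|\ge d\,|I|/(64r)$, which gives \eqref{eq:W0}. Note that $X_2\subseteq W_0$, since $M$ avoids $X_2$.

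\step{The remaining edges}
Start from $R_0\cup T_1\cup\dots\cup T_k$. The \emph{own edges} of a vertex $v$ are its incident edges other than an arc entering $v$. The \emph{quota} of $v$ is $k-1$ if $v$ is a socket or lies in $W_0$, and $k$ otherwise.

A vertex over $x$ has at most $\deg_\Theta(x)$ own edges, and a vertex of $V_0$ has at most two. So no vertex exceeds its quota. A vertex that is neither irregular nor in $V_0$ meets its quota exactly. Each vertex of a tree has at least one own edge in that tree, and its own edges outside that tree lead to distinct other trees.

For each vertex $v$ below its quota, add arcs until the quota is met, as follows. Choose distinct indices $i$ such that $v\notin V(T_i)$ and no own edge of $v$ leads to $T_i$. There are enough of these by the previous paragraph. Add the arcs from $v$ to $\psi_{i,3}(v)$ if $v$ is irregular, and to $\psi_{i,4}(v)$ if $v\in V_0$. Let $R$ be the resulting factor.

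No edge has been taken twice. Indeed, edges of $R_0$ preserve the level, arcs outside $V_0$ raise it by one modulo $n\ge3$, and the arcs leaving one vertex enter distinct trees. Each socket is entered by at most one arc, by the injectivity of the maps $\psi_{i,l}$ and by Lemma~\ref{lem:link}~(ii). Call a socket \emph{free} if no arc enters it. Then all degrees of $R$ lie in $\{k-1,k\}$, and $W$ consists of $W_0$ and the free sockets.

\step{Proof of (i)}
We verify the hypotheses of Lemma~\ref{lem:trees}. For a vertex $v$ of a tree, $\rho(v)$ is at least the quota of $v$. So $\rho(v)\ge k-1$, and $v$ is full unless it is a socket or lies in $W_0$. Sockets and ends of $M$ are not leaves. An edge of a tree belongs to $R_0$, belongs to $M$, or is an arc. In the first case at most one of its ends is a socket, by \eqref{eq:R0}. In the second case one of its ends lies outside $W_0$. In the third case the socket it enters is full, as the arc adds one to $\rho$. Finally, each outer vertex has neighbors in $k-1$ trees.

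\step{Proof of (ii)}
Traverse a path or a cycle of $R$ of length less than $g$. Suppose that we start at a free socket $p$, or have just reached a socket $p$ along the arc entering it. By \eqref{eq:R0}, we cannot reach another socket using only edges of $R_0$. So the next edge outside $R_0$, if there is one, is an arc traversed forwards, and the same reasoning applies again. Consequently, from this moment on we traverse all arcs forwards, and we never reach $V_0$ or a new free socket.

A cycle through a vertex of $V_0$ contains an arc leaving that vertex. Starting along this arc, we see that the cycle has length at least $g$. A shorter cycle would thus avoid $V_0$, and by \eqref{eq:R0} it would contain an arc. Starting along that arc, we would raise the level by a number between $1$ and $g-1$. This is impossible, since $n\ge g$.

Now consider a path between two vertices of $W$. It starts at a free socket, or with an arc leaving $W_0$, or with an edge of $M$. In the last case its second vertex is not in $W$, so its second edge is an arc traversed forwards. In each case the observation above shows that its length is at least $g$.

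\step{Proof of (iii)}
Applying \eqref{eq:W0} to a singleton gives $|W|\ge s$. Let $S\subseteq V$. Call a component of $G'-S$ \emph{large} if it has at least $\tau$ vertices in $W$, and \emph{small} otherwise.

Suppose that there are large components. Take their intersections with $W$, and add to one of these sets all vertices of $W$ that lie in small components. By (ii), no edge of $R$ has both ends in $W$, so no edge of $G$ joins two of the resulting sets. They cover $X_2\setminus S$. Since $X_2\subseteq W$ is a frame and $\sigma\ge2s$, there are at most $1+|S\cap W|/(2s)$ large components.

Choose one vertex from each small component. Any edge of $G$ between chosen vertices belongs to $R$. So at least a fraction $1/(k+1)$ of them form an independent set $I$ of $G$. A neighbor in $W$ of a vertex $v\in I$ lies in $S$, lies in the component of $v$, or is adjacent to $v$ in $R$. Hence
\[
|N(I)\cap W|\le|S\cap W|+(\tau+k)|I|.
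\]
Comparing this with \eqref{eq:W0}, we find at most $(k+1)|I|\le|S\cap W|/(2s)$ small components. Adding the two bounds gives \eqref{eq:Tutte}.
\end{proof}

In \eqref{eq:Tutte}, deleting vertices outside $W$ costs nothing. Let $W\subseteq W'\subseteq V$ and $S\subseteq W'$. Applying \eqref{eq:Tutte} to $S\cup(V\setminus W')$ gives $c(G'[W']-S)\le1+|S|/s$. Therefore
\begin{equation}\label{eq:all}
\text{$G'[W']$ is $(s/2)$-tough for every set $W'\supseteq W$.}
\end{equation}
We can now answer Problem~\ref{prob:main}.

\begin{thm}\label{thm:girth}
For all integers $k\ge3$ and $g\ge3$, there is an integer $t$ such that every $t$-tough graph of order $n>t$ with $kn$ even has a $k$-connected $k$-factor of girth at least $g$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} with $s=2$. The degree sum of $R$ is $kn-|W|$, so $|W|$ is even. By \eqref{eq:all} and Tutte's theorem, $G'[W]$ has a perfect matching. Adding it to $R$ gives a $k$-factor, which is $k$-connected by Theorem~\ref{thm:main}~(i). A cycle of this factor either lies in $R$ or contains a path of $R$ between two vertices of $W$. By Theorem~\ref{thm:main}~(ii), its length is at least $g$.
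\end{proof}

In the next theorem, one factor $R$ serves all prescriptions at once.

\begin{thm}\label{thm:f}
For all integers $b\ge k\ge3$, there is an integer $t$ such that every $t$-tough graph $G$ of order more than $t$ has a $k$-connected $f$-factor for every $f\colon V(G)\to\{k,\dots,b\}$ of even sum.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} with $g=3$ and $s=2b^2$. The function $f'=f-\deg_R$ has even sum and takes values in $\{0,\dots,b\}$. Its support $W'$ contains $W$. By \eqref{eq:all}, the graph $G'[W']$ is $b^2$-tough, and its order is at least $s$. Theorem~\ref{thm:Kat} gives an $f'$-factor of $G'[W']$. Its union with $R$ is an $f$-factor of $G$, which is $k$-connected by Theorem~\ref{thm:main}~(i).
\end{proof}

The cubic case turns the girth hypothesis of Theorem~\ref{thm:Has}~(iii) into a conclusion, for graphs of either parity.

\begin{cor}
For every $g\ge3$, there is an integer $t$ such that every $t$-tough graph of order more than $t$ has a $2$-connected factor of girth at least $g$ in which at most three vertices have degree $2$ and all the others have degree $3$.
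\end{cor}

\begin{proof}
For even order, use Theorem~\ref{thm:girth} with $k=3$. For odd order, add a vertex adjacent to all the others. The new graph is $t$-tough, so it has a $3$-connected cubic factor of girth at least $g$. Deleting the added vertex leaves the required factor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB06}
R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, Trans. Amer. Math. Soc. 358 (2006), 4895--4917.

\bibitem{AK11}
J. Akiyama and M. Kano, Factors and Factorizations of Graphs, Lecture Notes in Math. 2031, Springer, 2011.

\bibitem{Alo88}
N. Alon, The linear arboricity of graphs, Israel J. Math. 62 (1988), 311--325.

\bibitem{AS16}
N. Alon and J.H. Spencer, The Probabilistic Method, 4th ed., Wiley, 2016.

\bibitem{BBS06}
D. Bauer, H. Broersma and E. Schmeichel, Toughness in graphs---a survey, Graphs Combin. 22 (2006), 1--35.

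\bibitem{CHS26}
M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165.

\bibitem{Chv73}
V. Chv\'atal, Tough graphs and Hamiltonian circuits, Discrete Math. 5 (1973), 215--228.

\bibitem{ENV02}
M.N. Ellingham, Y. Nam and H.-J. Voss, Connected $(g,f)$-factors, J. Graph Theory 39 (2002), 62--75.

\bibitem{EZ00}
M.N. Ellingham and X. Zha, Toughness, trees, and walks, J. Graph Theory 33 (2000), 125--137.

\bibitem{EJKS85}
H. Enomoto, B. Jackson, P. Katerinis and A. Saito, Toughness and the existence of $k$-factors, J. Graph Theory 9 (1985), 87--95.

\bibitem{Has22}
M. Hasanvand, Toughness and the existence of tree-connected $\{f,f+k\}$-factors, arXiv:2205.10874.

\bibitem{Hax95}
P.E. Haxell, A condition for matchability in hypergraphs, Graphs Combin. 11 (1995), 245--248.

\bibitem{Kat90}
P. Katerinis, Toughness of graphs and the existence of factors, Discrete Math. 80 (1990), 81--92.

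\bibitem{KV05}
M. Kouider and P.D. Vestergaard, Connected factors in graphs---a survey, Graphs Combin. 21 (2005), 1--26.

\bibitem{LK20}
H. Lu and M. Kano, Characterization of $1$-tough graphs using factors, Discrete Math. 343 (2020), 111901.

\bibitem{LW17}
H. Lu and D.G.L. Wang, A Tutte-type characterization for graph factors, SIAM J. Discrete Math. 31 (2017), 1149--1159.

\bibitem{MD58}
N.S. Mendelsohn and A.L. Dulmage, Some generalizations of the problem of distinct representatives, Canad. J. Math. 10 (1958), 230--241.

\bibitem{Sha26}
S. Shan, Chv\'atal's toughness conjecture for dense almost regular graphs, arXiv:2611.12519.

\bibitem{Tut47}
W.T. Tutte, The factorization of linear graphs, J. London Math. Soc. 22 (1947), 107--111.

\end{thebibliography}

\end{document}
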